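# A short proof that the Poisson line network is a SIRSN in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale-invariant random spatial networks (SIRSNs) are Aldous's model for the routes on a road map. Kahn, building on work of Kendall, showed that the fastest paths along a Poisson process of lines with power-law speed limits form a SIRSN in every dimension. We give a much shorter proof.

The main change concerns uniqueness of geodesics in dimension at least three. We replace the multiscale study of the directions taken by geodesics with a conditioning argument: if there were two geodesics, then lines independent of one of them would give it a shortcut. A single first-moment computation supplies both the remaining input to this argument and the finite mean length of geodesics. The planar case is proved as well.

## 1. Introduction

A scale-invariant random spatial network provides a route between any two given points of Euclidean space. Its law is unchanged by similarities, its routes have finite mean length, and away from their endpoints the routes share a locally finite system of main roads.

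In the Poisson line model, lines are thrown at random in $\mathbb R^d$, and each carries a speed limit drawn from a power law with exponent $\gamma>d$. Fast lines are rare and slow lines are dense. The route between two points is the fastest path. Our purpose is to give a short proof of the theorem of Kahn (2016) that these routes form a SIRSN for all $d\ge2$ and $\gamma>d$. It is stated below as Theorem 6.2.

The notion and the model are due to Aldous (2014); see also Aldous and Ganesan (2013). Kendall (2017) constructed the geodesics in every dimension, and proved in the plane that they are almost surely unique and have finite mean length. Kahn (2016) extended both facts to all dimensions and proved the main-roads property. The metric has since been studied by Blanc (2022), by Blanc, Curien and Kahn (2024), and by Bhatia, Gwynne and Harper (2026). Blanc, Curien and Kahn obtain a second proof of planar uniqueness from their theorem that geodesics do not pause en route. For $d\ge3$ we know of no proof other than Kahn's.

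Uniqueness for $d\geq 3$ is the hard part of that proof. Two geodesics with the same given endpoints must use the same lines. Kahn shows that, near a point where a geodesic leaves a line, it uses lines in so many directions that no curve of finite length can meet them all elsewhere. The exit point depends on the lines, so he proves this for all possible exit points at once. That takes three large-deviation estimates across scales, and a fourth on the clustering of directions.

We keep the observation that a curve of finite length is seen in few directions, and use it differently. Suppose that one geodesic leaves a line at a point $z$ which the other does not visit. In most directions, the lines passing near $z$ miss the second geodesic, so the first does not use them either. Delete these lines. The first geodesic survives, so such a point $z$ can be chosen by looking only at the remaining lines. The deleted lines are then independent of $z$, and a zero–one law shows that they contain a shortcut. Improving a geodesic by changing the environment along it is a familiar device in first-passage percolation; see van den Berg and Kesten (1993).

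Section 2 describes the model. Section 3 bounds travel times in a ball, by Kendall's construction in the quantitative form due to Kahn. Section 4 proves uniqueness. Its first lemma also gives the moments of the length of a geodesic, in Section 5. Section 6 treats the main roads by Kahn's pigeonhole argument, which was already short and which we include for completeness. Section 7 lists some questions. No result of Kahn's paper is assumed. The only fact about the model that we quote is the existence of geodesics, and Remark 5.2 proves the case of it that we need.

## 2. Notation, definitions, known facts

Throughout, $d\ge2$ and $\gamma>d$. We set
$$\alpha=\frac{d-1}{\gamma-1},\qquad \beta=1-\alpha=\frac{\gamma-d}{\gamma-1},$$
both in $(0,1)$. The closed ball is $B(z,r)$, and $m_1$ is one-dimensional Hausdorff measure. The positive constants $c,C$ depend only on $d$ and $\gamma$, and may change from line to line.

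**Definition 2.1.** A random assignment of routes $\mathcal R(x,y)$ to pairs of points of $\mathbb R^d$ is a *SIRSN* if the following hold.

1. For given $x,y$, there is almost surely exactly one route $\mathcal R(x,y)=\mathcal R(y,x)$. It joins $x$ to $y$ and has finite length.
2. For every Euclidean similarity $\mathfrak S$ and all $x_1,\dots,x_k$, the image under $\mathfrak S$ of the network of routes between the $x_i$ has the law of the network of routes between the $\mathfrak Sx_i$.
3. The route between two points at distance $1$ has finite mean length.
4. Let $\Xi_1\subset\Xi_2\subset\cdots$ be Poisson point processes of intensities $1,2,\dots$, independent of the routes, and let $\Xi$ be their union. Then the *long-distance network*
$$\mathcal F=\bigcup_{x,y\in\Xi}\mathcal R(x,y)\setminus\big(B(x,1)\cup B(y,1)\big)$$
has finite mean length per unit volume.

Let $\sigma$ be the uniform probability on unoriented directions. The invariant measure $\mu$ on lines is obtained by drawing a direction from $\sigma$, then a position from Lebesgue measure on the orthogonal hyperplane. We normalize it so that the lines hitting a unit ball have mass $1$. Let $\Pi$ be the Poisson process of marked lines $(l,v)$ with intensity
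$$\nu=\mu(dl)\otimes(\gamma-1)v^{-\gamma}\,dv,\qquad v>0.$$
The mark $v$ is the *speed* of $l$. Another normalization of $\mu$ would multiply all speeds by a constant and give the same routes.

The number of lines that hit $B(z,r)$, have direction in a set $S$, and have speed at least $v$ is Poisson with mean
$$\sigma(S)\,r^{d-1}v^{1-\gamma}.\tag{1}$$
Almost surely, therefore, each bounded set is hit by only finitely many lines above any positive speed. We write $V(z,r)$ for the largest speed of a line hitting $B(z,r)$. A given point almost surely lies on no line.

**Definition 2.2.** Let $\Gamma$ be a set of marked lines. A *$\Gamma$-path* is a Lipschitz map $\xi:[0,T]\to\mathbb R^d$ such that, for almost every $t$, either $\xi'(t)=0$, or the line $\xi(t)+\mathbb R\xi'(t)$ belongs to $\Gamma$ and has speed at least $|\xi'(t)|$. In the second case $\xi$ *drives on* that line at time $t$. The *time* of $\xi$ is $T$, and $T_\xi(l)$ is the measure of the set of times at which $\xi$ drives on $l$. A *$\Gamma$-geodesic* is a $\Gamma$-path of least time among those with the same endpoints.

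Unless we say otherwise, $\Gamma=\Pi$. We write $T_{xy}$ for the infimum of the times of paths from $x$ to $y$, and we often identify a path with its image.

**Theorem 2.3** (Kendall, 2017, Corollary 3.5 and Theorem 3.6). *Almost surely, any two points of $\mathbb R^d$ are joined by a geodesic.*

We use the following elementary facts freely.

- A piece of a geodesic is a geodesic, so a geodesic $g$ from $x$ satisfies $T_{x\,g(s)}=s$. Hence $g$ is injective, and two geodesics from $x$ can meet only at equal times.
- In every nontrivial time interval, a geodesic drives on some line for a positive time.
- *Scaling.* Apply a similarity of ratio $\lambda$ to all lines, and multiply all speeds by $\lambda^\alpha$. This preserves $\nu$, and maps paths to paths with times multiplied by $\lambda^\beta$.

We also use two standard facts on Poisson processes (Last and Penrose, 2017, Theorems 4.4 and 20.4). The *Mecke formula* states that, for measurable $h\ge0$,
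$$\mathbb E\sum_{p_1,\dots,p_n\in\Pi\text{ distinct}}h(p_1,\dots,p_n,\Pi)=\int\mathbb E\,h\big(p_1,\dots,p_n,\Pi\cup\{p_1,\dots,p_n\}\big)\,d\nu^{\otimes n}.$$
The *Harris inequality* states that events preserved by adding lines are positively correlated.

Probability spaces are complete. An event asserting the existence of paths with Borel properties is a projection of a Borel set, and so is measurable.

## 3. $\Pi$-diameters of balls

We first connect the points of a ball. The construction is that of Kendall (2017, Theorem 3.6), and the tail bound is that of Kahn (2016, Theorem 3.1); see also Blanc (2022). We add two features needed in Section 4: a small set of directions may be forbidden, and arbitrarily short times have positive probability.

**Theorem 3.1.** *There is $\eta=\eta(d,\gamma)>0$ with the following property. Let $S$ be a Borel set of directions with $\sigma(S)\ge1-\eta$. For all $z\in\mathbb R^d$ and $r,t>0$, there is an event $G_S(z,r,t)$ such that:*

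*(a) it is determined by the lines that hit $B(z,3r)$ and have direction in $S$;*

*(b) on it, any two points of $B(z,r)$ are joined in time at most $tr^\beta$ using only these lines;*

*(c) its probability does not depend on $z$ or $r$, is positive, and is at least $1-Ce^{-ct^{\gamma-1}}$.*

*Proof.* By scaling, take $z=0$ and $r=1$. Fix $\theta\in(0,1/4]$ with $2\theta^\beta<1$. Let $2\eta$ be the $\sigma$-measure of the directions within angle $\theta/8$ of a given one. For $n\ge0$, put
$$r_n=2\theta^n,\qquad w_n=\frac{K r_n^\alpha}{(n+1)t},\qquad\text{where } K=\sum_{k\ge0}(k+1)2^kr_k^\beta<\infty .$$
Choose a set $Z_n\subset B(0,2)$ of at most $C\theta^{-dn}$ points, such that each point of $B(0,2)$ is within $r_{n+1}/2$ of $Z_n$.

Let $G$ be the event that, for every $n$ and all $p,q\in Z_n$ with $|p-q|\le2r_n$, some line with direction in $S$ and speed at least $w_n$ passes within $r_{n+1}/2$ of both $p$ and $q$. This event satisfies (a).

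A line passes close enough to $p$ and $q$ if it hits $B(p,r_{n+1}/4)$ and makes an angle at most $\theta/8$ with a line through $p$ and $q$. The directions in $S$ satisfying this angle condition have measure at least $\eta$. By (1), the requirement for one triple $(n,p,q)$ fails with probability at most
$$\exp\big(-\eta\,(r_{n+1}/4)^{d-1}w_n^{1-\gamma}\big)=\exp\big(-c((n+1)t)^{\gamma-1}\big)<1.$$
There are at most $C\theta^{-2dn}$ triples for each $n$. Since $\gamma-1>1$, the failure probabilities have a finite sum for every $t>0$. The Harris inequality then gives $\mathbb P(G)>0$. For $t\ge1$ the sum is at most $Ce^{-ct^{\gamma-1}}$, which proves (c).

Now assume $G$. Call a segment $[p,q]\subset B(0,2)$ of length at most $r_n$ an *$n$-gap*. Some allowed line of speed at least $w_n$ passes within $r_{n+1}$ of both $p$ and $q$. Let $p',q'$ be their orthogonal projections on that line, so that $|p'-q'|\le r_n$. Put
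$$t_n=\sum_{k\ge n}2^{k-n}\frac{r_k}{w_k},\qquad\text{so that}\quad t_0=t,\quad t_n=2t_{n+1}+\frac{r_n}{w_n}.$$

Given two points of $B(0,1)$, let $\xi_0$ cross the $0$-gap between them linearly in time $t_0$. Obtain $\xi_{n+1}$ from $\xi_n$ by replacing each of its $2^n$ gaps $[p,q]$ with three linear pieces:

- the new gap $[p,p']$, crossed in time $t_{n+1}$;
- the segment $[p',q']$, crossed in time $r_n/w_n$, hence within the speed limit;
- the new gap $[q',q]$, crossed in time $t_{n+1}$.

All these points stay in $B(0,2)$, because $\sum_{n\ge1}r_n<1$. The bounds $\int|\xi_{n+1}'-\xi_n'|\le3\cdot2^nr_n$ are summable, so $\xi_n$ converges to an absolutely continuous curve $\xi$ with the same endpoints. The time that $\xi_n$ spends in gaps is $2^nt_n$, which tends to $0$. So almost every time is interior to one of the middle segments, where $\xi$ obeys the speed limit and $|\xi'|\le w_0$. Thus $\xi$ is a path of time $t$, and (b) holds. ∎

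We call $S$ *large* if $\sigma(S)\ge1-\eta$, and drop the index $S$ when all directions are allowed.

**Corollary 3.2.** *Fix a large $S$, a point $z$, a number $t>0$ and positive radii $r_k\to0$. Almost surely, $G_S(z,r_k,t)$ occurs for infinitely many $k$.*

*Proof.* These events have a common positive probability, so infinitely many of them occur with positive probability. Group the lines according to which interval $(2^{-j-1},2^{-j}]$ contains their distance to $z$. The groups are independent. By (a), the occurrence of infinitely many of the events is a tail event as $j\to\infty$. Kolmogorov's zero–one law concludes. ∎

## 4. $\Pi$-geodesics are almost surely unique

This section proves property 1 of Definition 2.1. Fix $x\ne y$. For $d\ge3$ the steps are as follows.

- A path that leaves a line cannot move away quickly at every scale. We will say that it *lingers*.
- Near a point where it lingers, a geodesic uses lines from every large set of directions.
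- All geodesics from $x$ to $y$ spend the same time on each line.
- A second geodesic would miss all nearby lines from some large set of directions, which is a contradiction.

In the plane the third step is combined with a geometric argument instead.

### 4.1. Two lemmas on fast lines

The first lemma bounds the probability of finding a fast line at every scale. It replaces both the nested-ball estimate of Kahn (2016, Lemma 4.1) and the sum over dyadic speed records in his Section 5.

**Lemma 4.1.** *Let $z\in\mathbb R^d$ and $0<a<b$, and let $\rho:[a,b]\to(0,\infty)$ be continuous. Then*
$$\mathbb P\big(V(z,\rho(v))>v\text{ for all }v\in[a,b]\big)\le\rho(a)^{d-1}\,b^{1-\gamma}\,e^{I},\qquad I=(\gamma-1)\int_a^b\rho(v)^{d-1}v^{-\gamma}\,dv.$$

*Proof.* On this event, start from $v_0=a$. As long as $v_i\le b$, pick a line $l_{i+1}$ of speed $v_{i+1}>v_i$ that hits $B(z,\rho(v_i))$. Only finitely many lines are available, so we obtain a chain $l_1,\dots,l_{n+1}$ with
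$$a<v_1<\dots<v_n\le b<v_{n+1}$$
for some $n\ge0$. By the Mecke formula and (1), the expected number of such chains is
$$\rho(a)^{d-1}\,b^{1-\gamma}\int_{a<v_1<\dots<v_n\le b}\ \prod_{i=1}^n\rho(v_i)^{d-1}(\gamma-1)v_i^{-\gamma}\,dv_i=\rho(a)^{d-1}\,b^{1-\gamma}\,\frac{I^n}{n!}.$$
Sum over $n$. ∎

**Lemma 4.2.** *Let $d\ge3$. Almost surely, for every line $l$ of $\Pi$ and every $z\in l$, there are arbitrarily small $r>0$ such that all lines other than $l$ hitting $B(z,r)$ have speed at most $4r^\alpha$.*

*Proof.* By the Mecke formula and countable unions, it suffices to fix a deterministic unit segment $J$ and a number $b>0$, and to show that almost surely no $z\in J$ satisfies
$$V(z,r)>4r^\alpha\quad\text{for all }0<r\le b^{1/\alpha}.\tag{2}$$
Let $\rho(v)=v^{1/\alpha}/2$ and let $a<\min(b,1)$. Choose at most $Ca^{-1/\alpha}$ points such that each point of $J$ is within $\rho(a)/2$ of one of them. If $z\in J$ satisfies (2), the nearest chosen point $z'$ satisfies
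$$V(z',\rho(v))\ge V(z,\rho(v)/2)>4^{1-\alpha}v>v\qquad\text{for all }v\in[a,b].$$
Here $\rho(v)^{d-1}=2^{1-d}v^{\gamma-1}\le v^{\gamma-1}/4$, so $I\le\frac14(\gamma-1)\log(b/a)$. By Lemma 4.1, the displayed event has probability at most $(a/b)^{3(\gamma-1)/4}$ for each $z'$. Since $d\ge3$, we have $1/\alpha\le(\gamma-1)/2$. The union bound over $z'$ therefore tends to $0$ as $a\to0$. ∎

### 4.2. Lingering geodesics

**Definition 4.3.** A path $\xi$ *lingers* at the point $z=\xi(u)$ if there are positive radii $r_k\to0$ and times $s_k$ such that
$$\xi(s_k)\in B(z,r_k)\quad\text{and}\quad|s_k-u|\ge r_k^\beta/4 .$$

This is a property of the parametrized curve alone, and makes no reference to $\Pi$. The next lemma is the key step.

**Lemma 4.4.** *Fix an open ball $U$ and a large set $S$ of directions. Let $A$ be the set of lines that hit $U$ and have direction in $S$. Almost surely, every geodesic from $x$ to $y$ that lingers at a point of $U$ drives for a positive time on some line of $A$.*

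*Proof.* Split $\Pi$ into the independent processes $\Pi_A$, made of its lines in $A$, and $\Pi'$, made of the others. Let $T'$ be the infimum of the times of $\Pi'$-paths from $x$ to $y$. If the conclusion fails, the offending geodesic is a $\Pi'$-path. In that case:

(i) $T_{xy}=T'$;

(ii) some $\Pi'$-geodesic from $x$ to $y$ lingers at a point of $U$.

Condition (ii) concerns $\Pi'$ only. By Fubini's theorem, it suffices to fix a configuration $\Pi'$ satisfying (ii), and to show that $T_{xy}<T'$ for almost every $\Pi_A$.

Choose a $\Pi'$-geodesic $\xi$ as in (ii), with $z=\xi(u)\in U$ and $r_k,s_k$ as in Definition 4.3. These objects are now deterministic. Discarding finitely many $k$, we have $B(z,3r_k)\subset U$, so the events $G_S(z,r_k,1/5)$ are determined by $\Pi_A$. By Corollary 3.2, almost surely one of them occurs. The lines of $\Pi_A$ then join $\xi(u)$ to $\xi(s_k)$ in time at most $r_k^\beta/5<|s_k-u|$. Inserting this shortcut in $\xi$ gives $T_{xy}<T'$. ∎

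### 4.3. Geodesics spend the same time on each line

The idea of varying the speed of a single line comes from Kendall (2017, proof of Theorem 4.4) and Kahn (2016, Theorem 4.7).

**Lemma 4.5.** *Almost surely, $T_{g_1}(l)=T_{g_2}(l)$ for every line $l$ of $\Pi$ and all geodesics $g_1,g_2$ from $x$ to $y$.*

*Proof.* Fix a configuration $\Pi$ and a line $l$ not in it. Let $f(v)$ be the least time from $x$ to $y$ in $\Pi\cup\{(l,v)\}$. Let $M(v)$ be the set of values of $vT_g(l)$, as $g$ ranges over the geodesics from $x$ to $y$ in that configuration.

Take $v<w$, $m\in M(v)$ and $m'\in M(w)$. When the speed of $l$ changes from $v$ to $w$, a path remains admissible if we multiply by $v/w$ the time it spends driving on $l$. The same holds with $v$ and $w$ exchanged. Therefore
$$f(w)\le f(v)+\Big(\frac1w-\frac1v\Big)m,\qquad f(v)\le f(w)+\Big(\frac1v-\frac1w\Big)m'.$$
Adding these inequalities gives $m\le m'$. So the open intervals $(\inf M(v),\sup M(v))$ are pairwise disjoint, and $M(v)$ has more than one element for only countably many $v$. Speeds have a density under $\nu$. By the Mecke formula, the expected number of lines of $\Pi$ for which the conclusion fails is zero. ∎

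### 4.4. Uniqueness in dimension at least three

**Theorem 4.6.** *If $d\ge3$, there is almost surely a unique geodesic from $x$ to $y$.*

*Proof.* Fix a countable family of closed caps in the space of directions whose interiors form a base of the topology. Almost surely, the conclusions of Lemmas 4.2 and 4.5 hold. So does that of Lemma 4.4, simultaneously for all balls $U$ with rational centre and radius and all large finite unions $S$ of these caps. Suppose that $g_1\ne g_2$ are geodesics from $x$ to $y$.

*One geodesic lingers at a point outside the other.* Let $J$ be a component of the open set $\{s:g_1(s)\ne g_2(s)\}$. Geodesics from $x$ meet only at equal times, so $g_1(J)$ misses $g_2$ and $g_2(J)$ misses $g_1$. These two simple arcs have the same endpoints, so they are not both straight. Say that $g_1(J)$ is contained in no line.

The arc $g_1(J)$ meets some line $l$ of $\Pi$. Hence $\{s\in J:g_1(s)\notin l\}$ is a nonempty proper open subset of $J$, and one of its components $J'$ has an endpoint $u\in J$. The point $z=g_1(u)$ lies on $l$ and not on $g_2$.

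Take radii $r_k\to0$ from Lemma 4.2 for $l$ and $z$. For large $k$, let $s_k\in J'$ be the time nearest to $u$ at which $|g_1(s_k)-z|=r_k$. Strictly between $u$ and $s_k$, the path stays in $B(z,r_k)$ and off $l$, so its speed is at most $4r_k^\alpha$. Thus $|s_k-u|\ge r_k^\beta/4$, and $g_1$ lingers at $z$.

*Most lines near that point miss the other geodesic.* Since $z\notin g_2$, the directions from $z$ to the points of $g_2$ form a Lipschitz image of a compact interval. This set is compact, and it is $\sigma$-null because $d-1\ge2$. So some large finite union $S$ of our caps is disjoint from it. As $S$ and $g_2$ are compact, there is a rational ball $U\ni z$ such that no line with direction in $S$ hits both $U$ and $g_2$.

By Lemma 4.4, $g_1$ drives for a positive time on a line that hits $U$ and has direction in $S$. The geodesic $g_2$ never meets that line. This contradicts Lemma 4.5. ∎

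### 4.5. Uniqueness in the plane

The planar result is Theorem 4.4 of Kendall (2017), which Kahn quotes. We include a short proof along Kendall's lines. Part (b) below is a form of his Theorem 4.3, and part (a) is noted by Blanc, Curien and Kahn (2024). The lemma is deterministic once fast lines are locally finite and $x,y$ lie on no line.

**Lemma 4.7.** *Let $d=2$. Almost surely, the following hold for every geodesic $g$ from $x$ to $y$ and every $(l,v)\in\Pi$.*

*(a) The set $g^{-1}(l)$ is a finite union of closed intervals, possibly points, on which $g$ runs along $l$ at speed $v$.*

*(b) Call the images of its nontrivial components the* legs *of $g$ on $l$. Each endpoint of a leg lies on another line of $\Pi$.*

*Proof.* (a) We use induction on the finite number of lines that meet $g$ and are faster than $l$. The times at which $g$ is on such a line form finitely many closed intervals, each spent on a single line. During each of these, $g$ meets $l$ at most once.

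On the closure of each of the finitely many complementary intervals, $g$ is $v$-Lipschitz. If $g$ is on $l$ at two times of such an interval, it must run straight at speed $v$ between them, since anything else would take longer. This proves (a).

(b) By time reversal, it suffices to treat the final point of a leg. Suppose that it lies on no other line. It is not $y$, since $y\notin l$. Choose coordinates and shift time so that $l$ is the horizontal axis and, for some $\delta>0$,
$$g(t)=(vt,0)\ \text{ on }[-\delta,0],\qquad g(t)=(X(t),Y(t))\text{ with }Y(t)>0\ \text{ on }(0,\delta].$$
The lines other than $l$ above any given speed stay away from the origin. Hence $g'(t)\to0$ as $t\downarrow0$, outside a null set of times. Put $\tau(t)=t-X(t)/v$, so that $\tau'(t)\to1$ and $\tau(t)/t\to1$.

For small $t>0$, the ratio $Y/\tau$ is positive and locally Lipschitz, and it tends to $0$ as $t\downarrow0$. Its derivative is therefore positive on a set of positive measure in every interval $(0,\varepsilon)$. So there are arbitrarily small $t>0$ at which $g$ drives on a line $l'$ and
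$$Y'\tau>Y\tau'>0.$$
At such a time set $h=Y/Y'$, so that $0<h<\tau/\tau'$. The line $l'$ crosses $l$ at abscissa $X_0=X-hX'$, and $X_0>-v\delta$ if $t$ is small.

From $g(-\delta)$, drive along $l$ at full speed to this crossing. Then drive along $l'$ with velocity $g'(t)$ for a time $h$. We reach the point $g(t)$ at time
$$\frac{X_0}{v}+h=\frac Xv+h\tau'<\frac Xv+\tau=t.$$
This is impossible, since $g$ is a geodesic. ∎

**Theorem 4.8.** *If $d=2$, there is almost surely a unique geodesic from $x$ to $y$.*

*Proof.* On each line, measure abscissae from the point nearest to the origin. For a fixed line, the abscissa of its crossing with a $\mu$-distributed line has a density. By the Mecke formula, almost surely, on every line of $\Pi$ the abscissae of the crossings with the other lines are linearly independent over $\mathbb Q$.

Let $g$ be a geodesic from $x$ to $y$, and let $(l,v)\in\Pi$. By Lemma 4.7, the legs of $g$ on $l$ are finitely many disjoint segments $[a_j,b_j]$ whose endpoints are crossings, and
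$$vT_g(l)=\sum_j b_j-\sum_j a_j .$$
By linear independence, this number determines the sets $\{a_j\}$ and $\{b_j\}$, and hence the legs. By Lemma 4.5, all geodesics from $x$ to $y$ therefore have the same legs.

Every nontrivial time interval contains part of a leg, so a geodesic is the closure of the union of its legs. All geodesics from $x$ to $y$ thus have the same image. They coincide, because they meet only at equal times. ∎

## 5. Geodesic length has finite mean

We turn to property 3, which is a second application of Lemma 4.1.

**Theorem 5.1.** *Let $|x-y|=1$, and let $L$ be the Euclidean length of the geodesic from $x$ to $y$. Put $q=(\gamma-1)^2/(\gamma-d)$. For all large $R$,*
$$\mathbb P(L>R)\le C(\log R)^q\,R^{1-\gamma}.$$
*In particular, $\mathbb E[L^p]<\infty$ for $0<p<\gamma-1$, and $\mathbb E[L]<\infty$.*

*Proof.* Suppose that some path from $x$ has time at most $t$ and length greater than $R$. For $r\le R$, its first $r$ units of length lie in $B(x,r)$ and take time less than $t$. Thus $V(x,r)>r/t$. Equivalently, $V(x,tv)>v$ for all $0<v\le R/t$.

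Apply Lemma 4.1 with
$$\rho(v)=tv,\qquad a=t^{(d-1)/(\gamma-d)},\qquad b=R/t.$$
This choice of $a$ gives $I\le(\gamma-1)/(\gamma-d)$. So for $R>ta$,
$$\mathbb P(\text{some path from $x$ has time}\le t\text{ and length}>R)\le C(ta)^{d-1}(t/R)^{\gamma-1}=Ct^qR^{1-\gamma}.\tag{3}$$
By Theorem 3.1, $\mathbb P(T_{xy}>t)\le Ce^{-ct^{\gamma-1}}$. Take $t=\log R$. Since $\gamma-1>1$, this last probability is $o(R^{1-\gamma})$, and the bound follows. ∎

**Remark 5.2.** We need Theorem 2.3 only for fixed $x$ and $y$, and this case follows from Theorem 3.1 and (3), neither of which uses it. Indeed, $T_{xy}<\infty$ almost surely. Letting $R\to\infty$ in (3) shows that, almost surely, paths from $x$ of bounded time stay in a bounded set. They are therefore uniformly Lipschitz, and a minimizing sequence has a subsequence converging uniformly on $[0,T_{xy}]$ to a curve $\xi$ from $x$ to $y$.

Let $W(z)$ be the largest speed of a line through $z$, or $0$ if there is none. This function is locally bounded and upper semicontinuous. Fatou's lemma gives $|\xi(s')-\xi(s)|\le\int_s^{s'}W(\xi)$ for $s<s'$, so $|\xi'|\le W(\xi)$ almost everywhere. At almost every time when a Lipschitz curve is on a given line, its velocity is parallel to that line. Hence $\xi$ is a path, and so a geodesic.

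## 6. The long-distance network has finite intensity

It remains to prove property 4. The argument is that of Kahn (2016, Theorem 6.1). A geodesic must use fast lines both to approach a ball and to leave it, and there is room for only a few different ways of doing so.

The set $\Xi$ is countable and independent of $\Pi$. Almost surely, therefore, each pair of its points is joined by a unique geodesic.

**Theorem 6.1.** *Let $\Lambda=m_1(\mathcal F\cap B(0,1/4))$. Then $\mathbb P(\Lambda>s)\le Ce^{-c\sqrt s}$ for all $s>0$. In particular, $\mathbb E[\Lambda]<\infty$.*

*Proof.* Fix $t>0$ and assume $G(0,1/2,t)$. Any two points of $B(0,1/2)$ are then joined in time at most $t$. Call a line *fast* if its speed is at least $1/(8t)$. Let $N$ be the number of fast lines hitting $B(0,1/2)$, and let $F$ be the part of their union inside that ball. Then $m_1(F)\le N$.

Only geodesics $g$ that meet $B(0,1/4)$ and have both endpoints in $\Xi\setminus B(0,1/2)$ contribute to $\Lambda$. Orient each of them, and call $g\cap B(0,1/4)$ its *trace*. Let $g^-$ be the part of $g$ up to its first visit to $B(0,1/4)$, and $g^+$ the part from its last visit onwards.

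A piece of $g$ with both ends in $B(0,1/2)$ lasts at most $t$. It therefore covers a length at most $1/8$ on lines that are not fast. This has two consequences.

- The trace of $g$ has length at most $1/8$ outside $F$.
- Each of $g^-$ and $g^+$ contains a piece that stays in $B(0,1/2)$ and crosses the annulus between the two balls. That piece has length at least $1/4$, so $m_1(g^\pm\cap F)\ge1/8$.

Thus the set $P(g)=(g^-\cap F)\times(g^+\cap F)$ has measure at least $1/64$ inside $F\times F$, whose measure is at most $N^2$.

If $P(g)$ and $P(\tilde g)$ share a pair $(p,p')$, then $g$ and $\tilde g$ agree between $p$ and $p'$. Otherwise, exchanging the two pieces would contradict uniqueness. In particular they have the same trace. Geodesics with different traces thus have disjoint sets $P(g)$, so there are at most $64N^2$ different traces. Consequently,
$$\Lambda\le N+64N^2/8\le9N^2 .$$

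By (1), $N$ is Poisson with mean $\lambda=2^{1-d}(8t)^{\gamma-1}$. Theorem 3.1 and the Chernoff bound give
$$\mathbb P(\Lambda>36\lambda^2)\le\mathbb P\big(G(0,1/2,t)^c\big)+\mathbb P(N>2\lambda)\le Ce^{-c\lambda}.$$
Since $t$ is arbitrary, so is $\lambda$. ∎

**Theorem 6.2** (Kahn, 2016). *For all $d\ge2$ and $\gamma>d$, the geodesics of $\Pi$ form a SIRSN.*

*Proof.* Geodesics between given points exist by Theorem 2.3 or Remark 5.2. They are Lipschitz, so they have finite length, and the reversal of a geodesic is a geodesic. Together with Theorems 4.6 and 4.8, this gives property 1.

Scaling preserves the law of $\Pi$ and multiplies all times by a common factor. It therefore maps geodesics to geodesics, which gives property 2.

Property 3 is contained in Theorem 5.1.

Finally, $\mathcal F$ is stationary, so its mean length per unit volume is $\mathbb E[\Lambda]$ divided by the volume of $B(0,1/4)$. This is finite by Theorem 6.1, which gives property 4. ∎

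## 7. Conclusion

We have proved Kahn's theorem for the full range of parameters, with the same moment ranges for the length of a geodesic and the same stretched-exponential decay for the long-distance network.

The saving comes from studying geodesics between given endpoints, which is all that a SIRSN requires. Kahn's results on many directions (his Lemma 4.6 and Corollary 4.9) hold for all geodesics simultaneously, and we do not recover them. It would be interesting to know whether conditioning can reach such exceptional geodesics.

Two other questions remain. The plane still needs its own argument, since Lemma 4.2 fails at crossings and a planar curve is seen in a set of directions of positive measure. Is there a single proof for all dimensions? Also, Kahn conjectures that $L$ has all moments of order below $2\gamma+d-3$. The chains of Lemma 4.1 describe only the outward journey of a long geodesic. Counting the return journey as well might improve Theorem 5.1.
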